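\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\er}{\mathfrak{e}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A Caffarelli--Kohn--Nirenberg theorem for nematic liquid crystal flows with kinematic transport}
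\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional Ericksen--Leslie system with Ginzburg--Landau potential and kinematic transport, whose director field obeys no maximum principle. For every molecular shape, we prove that each suitable weak solution is regular outside a closed set of one-dimensional parabolic Hausdorff measure zero. This lowers the dimension bound $\frac{15}{7}$ of Du and Wang to $1$ and includes the endpoint.

\medskip
\noindent{\it Keywords}: Ericksen--Leslie system, suitable weak solution, singular set, kinematic transport.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35B65; 35Q35; 76A15.
\end{abstract}

\section{Introduction}

This paper concerns the singularities of an Ericksen--Leslie system for a nematic liquid crystal whose molecules are both carried and stretched by the flow. On an open set $\Omega\subset\R^3\times\R$, the velocity $\uu:\Omega\to\R^3$, the director $\dd:\Omega\to\R^3$ and the pressure $P:\Omega\to\R$ satisfy
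\begin{equation}\label{EL}
\left\{
\begin{array}{l}
\pa_t\uu+\uu\cdot\nabla\uu+\nabla P=\Delta\uu-\nabla\dd\cdot\hh-\nabla\cdot S_\alpha[\hh,\dd],\\
\nabla\cdot\uu=0,\\
\pa_t\dd+\uu\cdot\nabla\dd-T_\alpha[\nabla\uu,\dd]=\hh,\qquad \hh:=\Delta\dd-\ff(\dd).
\end{array}
\right.
\end{equation}
Here $F(\dd)=\frac14(1-|\dd|^2)^2$, $\ff(\dd)=DF(\dd)=(|\dd|^2-1)\dd$, and
\[
S_\alpha[\hh,\dd]=\alpha\,\hh\otimes\dd-(1-\alpha)\,\dd\otimes\hh,\qquad
T_\alpha[\nabla\uu,\dd]=\alpha(\nabla\uu)\dd-(1-\alpha)(\nabla\uu)^T\dd .
\]
The number $\alpha\in[0,1]$ encodes the shape of the molecules, from discs ($\alpha=0$) through spheres ($\alpha=\frac12$) to rods ($\alpha=1$). As in \cite{DW}, the physical constants are normalized to one.

The model goes back to Ericksen \cite{Er} and Leslie \cite{Le}. When $\dd\equiv0$ it is the Navier--Stokes system, for which Caffarelli--Kohn--Nirenberg \cite{CKN} proved that the singular set $\Sigma$ of a suitable weak solution satisfies $\cP^1(\Sigma)=0$. Lin--Liu \cite{LL1,LL2} treated \eqref{EL} without the terms $S_\alpha,T_\alpha$ and reached the same conclusion, as did Du--Hu--Wang \cite{DHW} for the co-rotational Beris--Edwards system. Both results rest on a maximum principle for the order parameter, and Koch \cite{Ko} examined what survives for the Lin--Liu energy inequality without it. For $\alpha\ne\frac12$, the system \eqref{EL} has no such principle (cf.\ \cite{WXL}). Du--Wang \cite{DW} nevertheless constructed global suitable weak solutions in $\R^3$ and showed that $\cP^\sigma(\Sigma)=0$ for all $\sigma>\frac{15}{7}$. To our knowledge this is the best bound available for \eqref{EL}.

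We will prove that $\cP^1(\Sigma)=0$ for all $\alpha$, with no additional assumption on $\dd$. Two obstacles have to be overcome.
\begin{itemize}
\item The regularity criterion of \cite{DW}, which follows Giaquinta--Giusti \cite{GG}, requires the averages of $\dd$ to stay bounded as the scale shrinks. The exponent $\frac{15}{7}$ comes from estimating, by a Sobolev inequality, the set where they do not. No embedding theorem can give the endpoint: a cut-off of $\log|\log(x_1^4+x_2^4+t^2)|$ lies in the energy class of the director, and its averages are unbounded at each point of a segment. So the boundedness of the averages must be extracted from the equations.
\item Where $|\dd|$ has size $M\gg1$, the terms $S_\alpha,T_\alpha$ form a skew-symmetric operator of top order and size $M$. Waves of frequency $2^k$ can travel a distance $M2^{-k}$ before they are damped, and the usual local estimates degenerate. We therefore estimate the $k$-th Littlewood--Paley piece of the solution on a cylinder of radius about $M2^{-k}$. The $k$-th piece of $\dd$ turns out to be bounded, in essence, by $M$ times the scaled dissipation at frequencies near $2^k$. This bound is \emph{linear} in $M$ and \emph{quadratic} in the solution, so it can be summed in $k$. It follows that, outside a set of small one-dimensional content, a partial sum that has size $M$ at some stage never reaches $2M$.
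\end{itemize}
Several ingredients have precedents. Spatially localized Littlewood--Paley energy estimates were used for partial regularity by Katz--Pavlovi\'c \cite{KP}. Our summation over frequencies is a local relative of the $L^1_tL^\infty_x$ estimate for the Navier--Stokes equations in \cite{FGT}. Summability of the dissipation across scales is also behind the logarithmic refinements of \cite{CKN} by Choe--Lewis \cite{CL} and Lei--Ren \cite{LR}. A top-order skew-symmetric term with an unbounded coefficient also occurs in the work of Chae--Wolf \cite{CW} on Hall magnetohydrodynamics.

\subsection*{Some notations}
We write $(\nabla\uu)_{ij}=\pa_j\uu^i$, $(\nabla\cdot A)^i=\sum_j\pa_jA_{ij}$, $A:B=\sum_{i,j}A_{ij}B_{ij}$, $(\nabla\dd\cdot\hh)^i=\pa_i\dd\cdot\hh$ and $(\nabla\dd\odot\nabla\dd)_{ij}=\pa_i\dd\cdot\pa_j\dd$. With these conventions, the pointwise identity
\begin{equation}\label{cancel}
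S_\alpha[\mathbf b,\av]:A=T_\alpha[A,\av]\cdot\mathbf b
\end{equation}
holds for all $\av,\mathbf b\in\R^3$ and $A\in\R^{3\times3}$. The parabolic distance is
\[
\delta((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\},
\]
and $Q_r(z)=\{z':\delta(z,z')\le r\}$ is a centered cylinder. The $\sigma$-dimensional Hausdorff measure for $\delta$ is denoted by $\cP^\sigma$. The symbol $\|\cdot\|_q$ always means the norm of $L^q(\R^3)$ at a fixed time.

\begin{definition}
We call $(\uu,\dd,P)$ a \emph{weak solution} in $\Omega$ if
\[
\uu\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \dd\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad P\in L^{3/2}
\]
on every cylinder contained in $\Omega$, and \eqref{EL} holds in the sense of distributions. It is \emph{suitable} if, with $e=\frac12(|\uu|^2+|\nabla\dd|^2)+F(\dd)$, for every $0\le\phi\in C_0^\infty(\Omega)$ and a.e.\ $t$,
\begin{equation}\label{LEI}
\begin{split}
&\int_{\R^3}e\phi(x,t)\,dx+\int_{-\infty}^t\int_{\R^3}(|\nabla\uu|^2+|\hh|^2)\phi\,dxds\\
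&\le\int_{-\infty}^t\int_{\R^3}\Big[e\,\pa_t\phi+\tfrac12|\uu|^2\Delta\phi+\big(\tfrac12|\uu|^2+P\big)\uu\cdot\nabla\phi+S_\alpha[\hh,\dd]:\uu\otimes\nabla\phi\\
&\hspace{32mm}-\big(\hh+T_\alpha[\nabla\uu,\dd]-\uu\cdot\nabla\dd\big)\cdot(\nabla\phi\cdot\nabla\dd)\Big]dxds .
\end{split}
\end{equation}
\end{definition}

After integrating by parts, \eqref{LEI} is the local energy inequality of \cite{DW}.\footnote{There the $T_\alpha$ term is displayed with the sign opposite to the one produced by its derivation. We use only the absolute value of this term, so either sign may be adopted.} Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha\in[0,1]$, and let $(\uu,\dd,P)$ be a suitable weak solution of \eqref{EL} in an open set $\Omega\subset\R^3\times\R$. There is a relatively closed set $\Sigma\subset\Omega$ with
\[
\cP^1(\Sigma)=0
\]
such that $\uu$, $\dd$ and all their spatial derivatives are locally H\"older continuous in $\Omega\setminus\Sigma$.
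\end{theorem}

Du--Wang \cite[Theorem 1.1 and Section 3]{DW} proved that every divergence-free $\uu_0\in L^2(\R^3,\R^3)$ and every $\dd_0\in H^1(\R^3,\R^3)$ are the initial data of a suitable weak solution in $\R^3\times(0,\infty)$. This existence statement is the only result of \cite{DW} that we use, and it serves only to give the next corollary.

\begin{corollary}
For any such $(\uu_0,\dd_0)$ and any $\alpha\in[0,1]$, the Cauchy problem for \eqref{EL} has a global suitable weak solution that is regular, in the sense of Theorem \ref{thm:main}, outside a closed set $\Sigma\subset\R^3\times(0,\infty)$ with $\cP^1(\Sigma)=0$.
\end{corollary}

The substitute for the maximum principle does not require \eqref{LEI}.

\begin{theorem}\label{thm:leb}
Let $(\uu,\dd,P)$ be any weak solution of \eqref{EL} in $\Omega$. For $\cP^1$-almost every $z\in\Omega$ there is $\dd^*(z)\in\R^3$ such that
\[
\lim_{r\to0}r^{-5}\int_{Q_r(z)}|\dd-\dd^*(z)|^2\,dxdt=0 .
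\]
\end{theorem}

The hypotheses of the smoothness criterion \cite[Corollary 5.1]{DW} hold at every point of $\Omega\setminus\Sigma$, so Theorem \ref{thm:main} also bounds the singular set as defined there. We state regularity in terms of spatial derivatives because local solutions need not be $C^1$ in time, as Serrin's example \cite{Se} shows for $\dd\equiv0$. A dimension bound below $1$ in Theorem \ref{thm:main} would yield the same bound for the Navier--Stokes equations. We do not obtain for \eqref{EL} the logarithmic refinements of \cite{CL,LR}.

The rest of the paper runs as follows. Section 2 derives weighted energy inequalities for the Littlewood--Paley pieces of a weak solution. Section 3 uses them to bound the director outside a $\cP^1$-null set. Section 4 contains the regularity criteria, and Section 5 proves Theorems \ref{thm:main} and \ref{thm:leb}.

\section{Frequency-localized energy inequalities}\label{sec:energy}

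The goal of this section is Lemma \ref{lem:key}, which bounds one frequency block with explicit dependence on the size of the director. Suitability is not needed here.

Fix a weak solution in $\Omega$, a compact set $K\subset\Omega$, a function $\zeta\in C_0^\infty(\Omega)$ and $r_*\in(0,1)$ such that $\zeta=1$ within parabolic distance $2r_*$ of $K$. \emph{From now on $(\uu,\dd,P)$ denotes $\zeta$ times the solution, extended by zero to $\R^4$.} Constants $c,C>0$ may depend on the solution, on $K,\zeta,r_*$, and on the exponent $N$ below. They do not depend on base points or dyadic indices.

Put $\UU=(\uu,\nabla\dd)$. By interpolation, $\UU\in L^{10/3}(\R^4)$ and $\dd\in L^{10}(\R^4)$. Define
\begin{align*}
\sigma&=\uu\otimes\uu+\nabla\dd\odot\nabla\dd-\tfrac12|\nabla\dd|^2I_3+S_\alpha[\Delta\dd,\dd]+\cF^1,\\
\tau&=-\uu\cdot\nabla\dd+T_\alpha[\nabla\uu,\dd]+\cF^2,\\
\cF&=(\cF^1,\cF^2)=\big(-(F(\dd)-F(0))I_3-S_\alpha[\ff(\dd),\dd],\ -\ff(\dd)\big).
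\end{align*}
Then $|\cF|\le C(|\dd|+|\dd|^4)$, so $\cF\in L^{5/2}(\R^4)$ and $\sigma,\tau\in L^{3/2}(\R^4)$. By \eqref{EL},
\begin{equation}\label{cut}
\left\{
\begin{array}{ll}
\pa_t\uu-\Delta\uu+\nabla P+\dv\sigma=\er^1,\qquad&\pa_t\dd-\Delta\dd-\tau=\er^2,\\
\dv\uu=\er^3,&\Delta P+\dv\dv\sigma=\er^4,
\end{array}
\right.
\end{equation}
where the errors $\er^i\in L^{3/2}_tW^{-2,3/2}_x$ have compact support and vanish wherever $\zeta$ is locally equal to $1$. Hence each of them has the form
\begin{equation}\label{far}
\er^i=\sum_{|\nu|\le2}\pa_x^\nu g^{i,\nu},\qquad g^{i,\nu}\in L^{3/2}(\R^4),\qquad g^{i,\nu}=0\ \text{ within distance $r_*$ of $K$},
\end{equation}
with compactly supported $g^{i,\nu}$. Moreover $\er^3\in L^\infty_tL^2_x$.

For a Schwartz function $\psi$ on $\R^3$, let $\psi^{(j)}(x)=2^{3j}\psi(2^jx)$. Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ for $|\xi|\le1$ and $\widehat\varphi=0$ for $|\xi|\ge2$. For a field $g$, the Littlewood--Paley pieces in the space variable are
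\[
g_{\le j}=\varphi^{(j)}*g,\qquad g_0=g_{\le0},\qquad g_j=g_{\le j}-g_{\le j-1}\quad(j\ge1).
\]
(Initial data play no further role.) For $j\ge1$, the spectrum of $g_j$ lies in $2^{j-1}\le|\xi|\le2^{j+1}$. By \eqref{cut}, $\pa_t\dd_j$ and $\pa_t\UU_j$ belong to $L^{3/2}_tH^s_x$ for every $s$. Thus $\dd_j$ and $\UU_j$ are uniformly continuous on $\R^4$.

For $z\in\R^4$, set $\cQ_0(z)=\R^4$ and $\cQ_j(z)=Q_{2^{-j}}(z)$ for $j\ge1$. The basic quantities are the continuous functions
\begin{equation}\label{mu}
\mu_j(z)=\sup_{\cQ_j(z)}\big(|\dd_j|+2^{-j}|\UU_j|\big),\qquad m_n(z)=1+\sum_{j=0}^n\mu_j(z).
\end{equation}
For any sequence of numbers $(b_j)_{j\ge0}$ we write
\[
\bar b_n=\sum_{j=0}^n2^{j-n}b_j .
\]

Fix an integer $N\ge15$. Given $z_0=(x_0,t_0)$ and $R=2^{-n}$ with $n\ge1$, define the weights
\[
\rho=\big(R^2+|x-x_0|^2+|t-t_0|\big)^{1/2},\qquad v=(R/\rho)^N,\qquad w=w_{z_0,R}=v^2 .
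\]
They satisfy $|\nabla w|\le Cw/\rho$, $|\pa_tw|\le Cw/R^2$, and $c\le v\le1$ on $\cQ_n(z_0)$. For $j\ge1$ put
\[
\gamma_j(t)=\min\big\{\|v\nabla\UU_j\|_2,\ \|v\nabla\UU\|_2\big\}.
\]

\begin{lemma}\label{lem:weight}
Let $\psi$ be a Schwartz function and $\omega\in\{v,w,w/\rho\}$. For $j\ge n$ and $1\le q\le q'\le\infty$,
\begin{equation}\label{young}
\|\omega\,(\psi^{(j)}*g)\|_{q'}\le C_\psi2^{3j(1/q-1/q')}\|\omega g\|_q .
\end{equation}
For $j>n$,
\begin{gather}
4^j\|v\dd_j\|_2+2^j\|v\UU_j\|_2+\|v\nabla\UU_j\|_2\le C\gamma_j,\label{bern}\\
c2^j\|w\UU_j\|_2\le\|w\nabla\UU_j\|_2\le C2^j\|w\UU_j\|_2.\label{equiv}
\end{gather}
For $j\ge n$, with $\bar\mu_n$ and $m_n$ evaluated at $z_0$, we have pointwise
\begin{equation}\label{low}
v|\UU_{\le j}|\le2^n\bar\mu_n+C\sum_{i=1}^j2^{i/2}\gamma_i,\qquad
\frac v\rho|\dd_{\le j}|\le2^nm_nv+C\sum_{i=1}^j2^{i/2}\gamma_i .
\end{equation}
\end{lemma}

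\begin{proof}
Since $\rho(y,t)\le\rho(x,t)+|x-y|$, we have
\begin{equation}\label{temper}
\omega(x,t)\le\omega(y,t)(1+2^j|x-y|)^{2N+1}\qquad\text{whenever }\rho(x,t)\ge2^{-j}.
\end{equation}
For $j\ge n$ this holds at every point, and \eqref{young} follows from Young's inequality.

Let $m(D)$ be a Fourier multiplier that is smooth off the origin and homogeneous of degree $l$. For $j\ge1$, the function $2^{-jl}m(D)g_j$ can be written both as $\psi^{(j)}*g_j$ and as $\widetilde\psi^{(j)}*g$, with Schwartz functions $\psi,\widetilde\psi$ independent of $j$. Together with \eqref{young}, this gives \eqref{bern} and \eqref{equiv}. Together with \eqref{temper} and the Cauchy--Schwarz inequality, it gives, for every $i\ge1$,
\begin{equation}\label{pointw}
v\big(|\UU_i|+2^i|\dd_i|\big)\le C2^{i/2}\gamma_i\qquad\text{at points where }\rho\ge2^{-i}.
\end{equation}

Now fix a point $z$ and an index $i\ge0$. If $i=0$ or $\rho(z)\le2^{-i}$, then $i\le n$ and $z\in\cQ_i(z_0)$. In that case $|\UU_i(z)|\le2^i\mu_i$ and $\rho^{-1}|\dd_i(z)|\le2^n\mu_i$. Otherwise $\rho(z)^{-1}<2^i$ and \eqref{pointw} applies. Summing over $i\le j$ proves \eqref{low}.
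\end{proof}

For $k\ge n+4$, we separate the top-order terms in the $k$-th block by writing
\begin{equation}\label{defR}
\av=\dd_{\le k-3},\qquad \sigma_k=S_\alpha[\Delta\dd_k,\av]+\cR^1,\qquad \tau_k=T_\alpha[\nabla\uu_k,\av]+\cR^2,\qquad \cR=(\cR^1,\cR^2).
\end{equation}
The next estimate is a weighted form of Bony's decomposition \cite{Bo}.

\begin{lemma}\label{lem:rem}
Let $k\ge n+4$ and $\cH_j=\max_{n\le i\le j}\|v\UU_{\le i}\|_\infty$. For a.e.\ $t$,
\[
\|w\cR\|_2\le C\sum_{j\ge k-3}2^{-j}\gamma_j\cH_{j+4}+\|w\cF_k\|_2 .
\]
\end{lemma}

\begin{proof}
Apart from $\cF_k$, the components of $\cR$ are linear combinations of two kinds of terms.

The first kind is $(gb)_k$, where $g,b$ are components of $\UU$. Since $(g_{\le k-4}b_{\le k-4})_k=0$,
\[
(gb)_k=\sum_{j\ge k-3}\big(g_jb_{\le j}+g_{\le j-1}b_j\big)_k .
\]
By \eqref{young}, \eqref{bern} and $w=v^2$, the $j$-th term has weighted norm at most $C2^{-j}\gamma_j\cH_j$.

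The second kind is $(\dd g)_k-\av g_k$, where $g$ is a component of $\nabla\UU$. Put $\widetilde g=\sum_{|j-k|\le2}g_j$. Inspection of the spectra gives
\[
(\dd g)_k-\av g_k=\big[(\av\widetilde g)_k-\av\,\widetilde g_k\big]+\sum_{j\ge k-2}(\dd_j\,g_{\le j+4})_k .
\]
We have $\|v\dd_j\|_2\le C4^{-j}\gamma_j$ by \eqref{bern}, and $\|vg_{\le j+4}\|_\infty\le C2^j\cH_{j+4}$ by \eqref{young}. So the sum obeys the required bound. The bracket equals
\[
\int_{\R^3}\psi^{(k)}(x-y)\big(\av(y)-\av(x)\big)\widetilde g(y)\,dy,\qquad \psi=\varphi-\varphi^{(-1)}.
\]
By \eqref{temper} and the mean value theorem,
\[
v(x)|\av(y)-\av(x)|\le|x-y|(1+2^k|x-y|)^{2N+1}\|v\nabla\av\|_\infty .
\]
Using \eqref{temper} once more for the other factor $v$, we bound the weighted norm of the bracket by $C2^{-k}\cH_{k-3}\|v\widetilde g\|_2\le C2^{-k}\cH_{k-3}\sum_{|j-k|\le2}\gamma_j$.
\end{proof}

\begin{lemma}\label{lem:ode}
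Let $z_0\in K$, $k\ge n+4$ and $y(t)=\|w\UU_k\|_2$. Then $y^2$ is absolutely continuous and compactly supported, and
\begin{equation}\label{ode}
\frac{d}{dt}y^2+c4^ky^2\le Cy\Big(2^{k+n}y+\Big\|\frac w\rho|\av||\nabla\UU_k|\Big\|_2+2^k\|w\cR\|_2\Big)+\cE(t),
\end{equation}
where $\cE\ge0$ and $\int_\R\cE\,dt\le C2^{4k}R^{2N}$.
\end{lemma}

\begin{proof}
Take the $k$-th block of \eqref{cut}. Multiply the equation for $\uu_k$ by $w^2\uu_k$, and the gradient of the equation for $\dd_k$ by $w^2\nabla\dd_k$. These fields are smooth in $x$, so we may integrate by parts:
\begin{align*}
\frac12\frac d{dt}y^2+\|w\nabla\UU_k\|_2^2
&=\int w^2\big(\sigma_k:\nabla\uu_k-\tau_k\cdot\Delta\dd_k\big)+\int w\,\pa_tw\,|\UU_k|^2\\
&\quad+\int\Big[P_k\uu_k\cdot\nabla w^2+\sigma_k:\uu_k\otimes\nabla w^2\\
&\hspace{20mm}-\tau_k\cdot(\nabla w^2\cdot\nabla\dd_k)-\tfrac12\nabla w^2\cdot\nabla|\UU_k|^2\Big]\\
&\quad+\int w^2\big(\er^1_k\cdot\uu_k+\nabla\er^2_k:\nabla\dd_k+P_k\er^3_k\big).
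\end{align*}
By \eqref{equiv}, the dissipation on the left is at least $c4^ky^2$. In the first integral on the right, the terms containing $\av$ cancel pointwise by \eqref{cancel}. What remains is at most $C2^ky\|w\cR\|_2$. The second integral is at most $C4^ny^2$.

The third integral is at most $Cy\,\big\|\frac w\rho(|P_k|+|\sigma_k|+|\tau_k|+|\nabla\UU_k|)\big\|_2$. We have
\[
P_k=-\Delta^{-1}\dv\dv\sigma_k+\Delta^{-1}\er^4_k .
\]
On the spectrum of $\sigma_k$, the operator $\Delta^{-1}\dv\dv$ is a convolution with some $\psi^{(k)}$. Hence \eqref{young} with $\omega=w/\rho$, together with \eqref{defR} and $\rho^{-1}\le2^n$, bounds the third integral by
\[
Cy\Big(\Big\|\frac w\rho|\av||\nabla\UU_k|\Big\|_2+2^n\|w\cR\|_2+2^{k+n}y+2^n\|w\Delta^{-1}\er^4_k\|_2\Big).
\]

Since $y\le C$, we obtain \eqref{ode} with
\[
\cE=C\big(\|w\er^1_k\|_2+\|w\nabla\er^2_k\|_2+\|P_k\|_2\|w\er^3_k\|_2+2^n\|w\Delta^{-1}\er^4_k\|_2\big).
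\]
On the supports of the functions in \eqref{far} we have $w\le CR^{2N}$. By \eqref{young} with $q=\frac32$ and $q'=2$, the first, second and fourth terms are at most $C2^{7k/2}R^{2N}\sum\|g^{i,\nu}\|_{3/2}$. The third is at most $C2^{k/2}R^{2N}\|P\|_{3/2}$. Integration in time completes the proof.
\end{proof}

\begin{lemma}\label{lem:key}
There is $\Lambda_0\ge16$ with the following property. If $z_0\in K$, $n\ge1$ and
\[
\Lambda:=2^{k-n}\ge\Lambda_0m_n(z_0),
\]
then
\begin{equation}\label{key}
\sup_{\cQ_n(z_0)}\big(|\dd_k|+2^{-k}|\UU_k|\big)\le C\Big(\Lambda\beta+\bar\mu_n(z_0)\beta^{1/2}+2^{k/2}\|w\cF\|_{L^2(\R^4)}+2^{3k}R^N\Big),
\end{equation}
where $R=2^{-n}$ and
\[
\beta=R^{-1}\int_\R\Gamma^2\,dt,\qquad \Gamma^2=\sum_{j\ge1}2^{-|j-k|/4}\gamma_j^2 .
\]
\end{lemma}

\begin{proof}
We have $\gamma_i\le2^{|i-k|/8}\Gamma$. Therefore
\[
\sum_{i=1}^{j+4}2^{i/2}\gamma_i\le C2^{k/2}2^{5(j-k)/8}\Gamma\qquad(j\ge k-3).
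\]
Inserting this in \eqref{low}, and using Lemma \ref{lem:rem} and \eqref{equiv}, we get
\begin{align*}
2^k\|w\cR\|_2&\le C\big(2^{k/2}\Gamma^2+2^n\bar\mu_n\Gamma+2^k\|w\cF\|_2\big),\\
\Big\|\frac w\rho|\av||\nabla\UU_k|\Big\|_2&\le C\big(2^{k+n}m_ny+2^{k/2}\Gamma^2\big).
\end{align*}
If $\Lambda_0$ is large, the term $C2^{k+n}m_ny^2$ in \eqref{ode} is at most $\frac c24^ky^2$. We use Young's inequality and the rest of the damping for the terms containing $\bar\mu_n$ and $\cF$. This leaves
\[
\frac d{dt}y^2\le C\big(2^{k/2}\Gamma^2y+\Lambda^{-2}\bar\mu_n^2\Gamma^2+\|w\cF\|_2^2\big)+\cE .
\]
Integrating in time, we see that $y_*=\sup_ty<\infty$ satisfies
\[
y_*^2\le C\big(2^{k/2}R\beta\,y_*+\Lambda^{-2}\bar\mu_n^2R\beta+\|w\cF\|_{L^2(\R^4)}^2+2^{4k}R^{2N}\big).
\]
Since $2^kR=\Lambda\ge1$, it follows that $2^{k/2}y_*$ is bounded by the right side of \eqref{key}. Finally, \eqref{young} gives $w(|\dd_k|+2^{-k}|\UU_k|)\le C2^{k/2}y$, and $w\ge c$ on $\cQ_n(z_0)$.
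\end{proof}

\section{Boundedness of the director}\label{sec:director}

We now sum \eqref{key} over $k$ and show that $m_n(z)$ stays bounded for $\cP^1$-almost every $z$.

A \emph{dyadic cube} of side $\ell(V)=2^{-n}$ is a set $V=2^{-n}(i+[0,1)^3)\times4^{-n}(i'+[0,1))$ with $i\in\mathbb Z^3$ and $i'\in\mathbb Z$. Two such cubes are either nested or disjoint. The following lemma is the dyadic form of the comparison between weighted and ordinary Hausdorff measures (cf.\ \cite[2.10.24]{Fe}).

\begin{lemma}\label{lem:cover}
Let $\mathcal V$ be the family of dyadic cubes of side at most $R_0$, and let $0\le c_V<\infty$ for $V\in\mathcal V$. The set $\{\sum_Vc_V\mathbf 1_V>1\}$ is covered by a subfamily $\mathcal V'\subset\mathcal V$ with
\[
\sum_{V\in\mathcal V'}\ell(V)\le\sum_{V\in\mathcal V}c_V\ell(V).
\]
\end{lemma}

\begin{proof}
Put $b_V=\sum_{V'\in\mathcal V,\,V'\supset V}c_{V'}$, and for $0<\theta<1$ let $\mathcal V_\theta=\{V:b_V-c_V\le\theta<b_V\}$. Along the decreasing chain of cubes containing a point of the set, $b_V$ eventually exceeds $\theta$. The first cube at which it does so belongs to $\mathcal V_\theta$. Thus every $\mathcal V_\theta$ is a cover. Since $\int_0^1\sum_{V\in\mathcal V_\theta}\ell(V)\,d\theta\le\sum_Vc_V\ell(V)$, some $\theta$ has the required property.
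\end{proof}

\begin{lemma}\label{lem:null}
The set $Z=\{z\in K:\sum_{j\ge0}\mu_j(z)=\infty\}$ satisfies $\cP^1(Z)=0$.
\end{lemma}

\begin{proof}
For $k\ge1$ define
\[
\Theta(k)=\sum_{j\ge1}2^{-|j-k|/4}|\nabla\UU_j|^2+2^{-k/2}|\cF|^{5/2}.
\]
By Plancherel's theorem and $\cF\in L^{5/2}(\R^4)$,
\begin{equation}\label{summable}
\sum_{k\ge1}\|\Theta(k)\|_{L^1(\R^4)}<\infty .
\end{equation}

Let $l$ be a large integer. Bernstein's inequality and $\dd,\UU\in L^\infty_tL^2_x$ give $\mu_j\le C2^{j/2}$ everywhere. Hence there is $C_1\ge1$ such that
\[
m_l(z)\le M:=C_12^{l/2}\qquad\text{for all }z.
\]
Choose the integer $p$ so that $2\Lambda_0M\le\Lambda:=2^p<4\Lambda_0M$, and put $R_k=2^{p-k}$ for $k>l$. For large $l$ we have $p\le2l/3$, so $R_k\le2^{-k/3}$. Define
\[
\Pi(z_0)=\sum_{k>l}R_k^{-1}\int_{\R^4}w_{z_0,R_k}\Theta(k)\,dxdt .
\]
We claim that there is $\varepsilon\in(0,1)$, independent of $l$, such that for all large $l$ and all $z_0\in K$,
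\begin{equation}\label{trap}
\Pi(z_0)\le\varepsilon\quad\Longrightarrow\quad\sup_km_k(z_0)\le2M .
\end{equation}

Assume that $\Pi(z_0)\le\varepsilon$ and, inductively, that $m_{k-1}(z_0)\le2M$ for some $k>l$. For each $l<i\le k$ we have $\Lambda\ge\Lambda_0m_{i-p}(z_0)$. So Lemma \ref{lem:key} applies with the pair $(i,i-p)$ in place of $(k,n)$. Call its dissipation term $\beta_i$. Since $\cQ_i\subset\cQ_{i-p}$,
\[
\mu_i\le C\big(\Lambda\beta_i+\bar\mu_{i-p}\beta_i^{1/2}+2^{i/2}\|w_{z_0,R_i}\cF\|_{L^2(\R^4)}+2^{3i}R_i^N\big).
\]
We sum this over $l<i\le k$, using
\[
\sum_i\beta_i\le\varepsilon,\qquad\sum_i\bar\mu_{i-p}\le2m_{k-1}\le4M,\qquad 2^{3i}R_i^N\le4^{-i}.
\]
For the remaining term, H\"older's inequality gives, with $w=w_{z_0,R_i}$,
\[
\|w\cF\|_{L^2(\R^4)}\le\Big(\int_{\R^4} w|\cF|^{5/2}\Big)^{2/5}\Big(\int_{\R^4} w^6\Big)^{1/10}\le C\big(2^{i/2}R_i\varepsilon\big)^{2/5}R_i^{1/2}.
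\]
Here $2^{i/2}R_i=\Lambda2^{-i/2}\le C2^{-(i-l)/2}$, so
\[
2^{i/2}\|w\cF\|_{L^2(\R^4)}\le CM^{1/2}\varepsilon^{2/5}2^{-(i-l)/5}.
\]
Altogether,
\[
m_k(z_0)\le M+C\big(M\varepsilon+M\varepsilon^{1/2}+M^{1/2}\varepsilon^{2/5}+1\big).
\]
This is at most $2M$ if $\varepsilon$ is a small constant and $l$ is large, which proves \eqref{trap}.

Consequently $Z\subset\{\Pi>\varepsilon\}$. Pick a point $z_V$ in each dyadic cube $V$. If $\ell(V)=R$ and $z_0\in V$, then $w_{z_0,R}\le C_2w_{z_V,R}$. Also $\sum_{\ell(V)=R}w_{z_V,R}\le C$, because $2N>5$. For $k>l$ and $\ell(V)=R_k$, set
\[
c_V=C_2\varepsilon^{-1}R_k^{-1}\int_{\R^4}w_{z_V,R_k}\Theta(k)\,dxdt .
\]
Then $Z\subset\{\sum_Vc_V\mathbf 1_V>1\}$. By Lemma \ref{lem:cover}, $Z$ is covered by cubes of side at most $2^{-l/3}$ whose sides add up to at most
\[
\sum_Vc_V\ell(V)\le C\varepsilon^{-1}\sum_{k>l}\|\Theta(k)\|_{L^1(\R^4)} .
\]
By \eqref{summable}, this tends to zero as $l\to\infty$.
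\end{proof}

\section{Regularity criteria}\label{sec:criteria}

Throughout this section the solution is suitable. We show that it is regular near any point outside $Z$ at which the scaled dissipation tends to zero. The scheme is that of \cite{CKN}, with a bound on the director carried along the iteration as in \cite{GG,DW}. The decay comes from Lemma \ref{lem:key} instead of a compactness argument.

For $z\in K$ and $n\ge0$, with $\cQ_n=\cQ_n(z)$, define
\begin{align*}
E_n&=2^{n/2}\|\nabla\UU\|_{L^2(\cQ_n)},& A_n&=E_n+2^{n/2}\|\UU\|_{L^\infty_tL^2_x(\cQ_n)},\\
G_n&=2^{2n/3}\|\UU\|_{L^3(\cQ_n)},& D_n&=1+2^{5n/8}\|\dd\|_{L^8(\cQ_n)},\\
\lambda_n&=4^{-n}D_n^4,& Y_n&=G_n^2+D_nE_n+\lambda_n .
\end{align*}
For $n=0$ these are finite constants. Let $v$ be the weight with center $z$ and radius $2^{-n}$, $n\ge1$. For $j<n$ we have $v\le C2^{-N(n-j)}$ on $\cQ_j\setminus\cQ_{j+1}$. Therefore
\begin{equation}\label{tails}
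\|v\nabla\UU\|_{L^2(\R^4)}\le C2^{-n/2}\bar E_n,\qquad\|v\UU\|_{L^\infty_tL^2_x(\R^4)}\le C2^{-n/2}\bar A_n .
\end{equation}

\begin{lemma}\label{lem:scaled}
For $z\in K$, $n\ge1$ and any integer $J\ge0$, with $C$ independent of $J$,
\begin{align}
D_n&\le C(m_n+\bar A_n),\label{Dn}\\
G_n&\le C\Big(\bar\mu_n+2^{-n}\sum_{n<j\le n+J}\sup_{\cQ_n}|\UU_j|+2^{-J/6}\bar A_n^{1/3}\bar E_n^{2/3}\Big).\label{Gn}
\end{align}
If moreover $2^{-n}\le r_*/4$, then
\begin{equation}\label{An}
A_{n+1}^2\le C\big(G_n^2+G_n\bar Y_n+\lambda_n+\lambda_n^2\big).
\end{equation}
\end{lemma}

\begin{proof}
On $\cQ_n$ we have $|\dd_{\le n}|\le m_n$ and $|\UU_{\le n}|\le2^n\bar\mu_n$. For $j>n$, \eqref{young}, \eqref{bern} and \eqref{tails} give
\[
\|v\UU_j\|_{L^\infty_tL^2_x}\le C2^{-n/2}\bar A_n,\qquad\|v\UU_j\|_{L^2_tL^2_x}\le C2^{-j-n/2}\bar E_n .
\]
We apply \eqref{young} in space and interpolate in time:
\begin{align*}
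\|v\UU_j\|_{L^3(\R^4)}&\le C2^{j/2}\|v\UU_j\|_{L^3_tL^2_x}\le C2^{-2n/3}2^{-(j-n)/6}\bar A_n^{1/3}\bar E_n^{2/3},\\
\|v\dd_j\|_{L^8(\R^4)}&\le C2^{j/8}\|v\UU_j\|_{L^8_tL^2_x}\le C2^{-5n/8}2^{-(j-n)/8}\bar A_n .
\end{align*}
Summation over $j$ yields \eqref{Dn} and \eqref{Gn}.

We turn to \eqref{An}. Let $z=(x,t_0)$ and $r=2^{-n}$. By H\"older's inequality,
\begin{equation}\label{stress}
2^{4j/3}\big\||\UU|^2+(1+|\dd|)|\nabla\UU|+|\dd|+|\dd|^4\big\|_{L^{3/2}(\cQ_j)}\le CY_j\qquad(j\ge0).
\end{equation}
In particular, the same bound holds for $\sigma$. We claim that, for some function $\pi(t)$,
\begin{equation}\label{press}
2^{4n/3}\|P-\pi(t)\|_{L^{3/2}(\cQ_n)}\le C\bar Y_n .
\end{equation}
With $\mathcal T=-\Delta^{-1}\dv\dv$, decompose
\[
P=\mathcal T(\sigma\mathbf 1_{\cQ_{n-1}})+\sum_{j=0}^{n-2}\mathcal T(\sigma\mathbf 1_{\cQ_j\setminus\cQ_{j+1}})+P',\qquad P'=P-\mathcal T\sigma .
\]
By the Calder\'on--Zygmund theorem, the first term contributes at most $CY_{n-1}$ to \eqref{press}.

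Let $|t-t_0|\le r^2$. The source of the $j$-th term in the sum vanishes in $B_{2^{-j-1}}(x)$, and the kernel of $\nabla\mathcal T$ is $O(|y|^{-4})$. So the oscillation of that term on $B_r(x)$ is at most $Cr2^{3j}\|\sigma\mathbf 1_{\cQ_j}\|_{3/2}$. After we subtract its mean over $B_r(x)$, it contributes at most $C2^{-5(n-j)/3}Y_j$.

Lastly, $P'\in L^{3/2}(\R^4)$ is harmonic in $B_{r_*}(x)$ for a.e.\ such $t$. Its oscillation on $B_r(x)$ is at most $Cr\|P'\|_{3/2}$, so it contributes at most $C2^{-5n/3}\le C2^{-n}Y_0$. This proves \eqref{press}.

Take $\phi=\chi^2$ in \eqref{LEI}, where $\chi$ is supported in $\cQ_n$, equals $1$ on $\cQ_{n+1}$, and satisfies $|\nabla\chi|^2+|\nabla^2\chi|+|\pa_t\chi|\le Cr^{-2}$. We may replace $P$ by $P-\pi(t)$, since $\dv\uu=0$ in $\cQ_n$. Divide the inequality by $r$. The terms containing $\pa_t\phi$ or $\Delta\phi$ are at most $C(G_n^2+\lambda_n)$. By \eqref{stress} and \eqref{press}, the terms containing $\nabla\phi$ are at most $CG_n\bar Y_n$. On the left side we use $F\ge0$ and
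\[
\int_{\R^3}|\nabla^2\dd|^2\chi^2\le C\int_{\R^3}\big(|\hh|^2\chi^2+|\ff(\dd)|^2\chi^2+|\nabla\dd|^2|\nabla\chi|^2\big).
\]
After integration in time and division by $r$, the last two terms are at most $C(\lambda_n^2+G_n^2)$. This gives \eqref{An}.
\end{proof}

\begin{lemma}\label{lem:small}
If $z_0\in K\setminus Z$ and $E_n(z_0)\to0$, then $A_n(z_0)\to0$.
\end{lemma}

\begin{proof}
By assumption, $m_n$ is bounded, $\bar\mu_n\to0$ and $\bar E_n\to0$. Put $X_n=1+\max_{j\le n}A_j$. This sequence is nondecreasing, $\bar A_n\le2X_n$, and $X_n\le C2^{n/2}$. By \eqref{Dn} and by \eqref{Gn} with $J=0$,
\[
D_n=O(X_n),\qquad \lambda_n=O(4^{-n}X_n^4)=O(2^{-n/2}X_n),\qquad G_n=o(X_n^{1/3}).
\]
Hence $Y_n=o(X_n)$, and by monotonicity $\bar Y_n=o(X_n)$. Now \eqref{An} gives $A_{n+1}=o(X_n)$. In particular $X_{n+1}\le\max\{X_n,2\}$ for large $n$. So $X_n$ is bounded, and $A_n\to0$.
\end{proof}

\begin{lemma}\label{lem:bounded}
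Let $z_0\notin Z$ be an interior point of $K$ with $A_n(z_0)\to0$. Then $\UU$ and $\dd$ are essentially bounded in a neighborhood of $z_0$.
\end{lemma}

\begin{proof}
Put $M=3+\sup_nm_n(z_0)$, and fix $p$ with $2^p\ge\Lambda_0M$. We will choose, in this order, $\kappa\in(0,1)$, an integer $J\ge1$, $\eta\in(0,1)$ and a large integer $n_1$. In this proof $C$ may depend on $z_0$ but not on these four parameters, while $C_J$ may also depend on $J$. Set
\[
\theta_n=\eta\,2^{-\frac34(n-n_1)}\qquad(n\ge0).
\]
If $n_1$ is large, then $n_1>p$, $2^{-n_1}\le r_*/4$, and
\begin{equation}\label{theta}
2^{-n}\le\kappa\theta_n\qquad\text{for all }n\ge0 .
\end{equation}

Since $A_j(z_0)$ and $\mu_j(z_0)$ tend to zero,
\[
\max_{j\le n_1}2^{-\frac34(n_1-j)}\big(A_j(z_0)+\mu_j(z_0)\big)\to0\qquad\text{as }n_1\to\infty .
\]
If $\delta(z,z_0)\le2^{-n_1}$ and $1\le j\le n_1$, then $\cQ_j(z)\subset\cQ_{j-1}(z_0)$, so $A_j(z)\le2A_{j-1}(z_0)\le C$. Also, each $\mu_j$ is continuous. Thus, for $n_1$ large, there is a neighborhood $\mathcal N\subset K$ of $z_0$ such that every $z\in\mathcal N$ satisfies $m_{n_1}(z)\le M-2$ and, for $n=n_1$,
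\begin{equation}\label{ind}
A_j(z)\le\theta_j,\qquad\mu_j(z)\le\kappa\theta_j\qquad\text{for all }j\le n .
\end{equation}
We fix $z\in\mathcal N$ and prove \eqref{ind} for every $n\ge n_1$ by induction.

Assume \eqref{ind} for some $n\ge n_1$. As $\sum_{j>n_1}\theta_j\le2$, we have $m_n\le M$. For $j\le n$ we also have $A_j\le C\min\{1,\theta_j\}$. Since $\frac34<1$, it follows that
\[
\bar A_j\le C\min\{1,\theta_j\},\qquad\bar\mu_j\le C\min\{1,\kappa\theta_j\}\qquad(j\le n).
\]
By Lemma \ref{lem:scaled} and \eqref{theta}, for $j\le n$,
\begin{equation}\label{aux}
D_j\le C,\qquad G_j\le C\min\{1,\theta_j\},\qquad\lambda_j\le C4^{-j},\qquad\bar Y_j\le C\theta_j .
\end{equation}

Let $n<k\le n+J$. We apply Lemma \ref{lem:key} at $z$ with $n-p$ in place of $n$. This is allowed, because $\Lambda_0M\le2^{k-n+p}$. Here $\Lambda\le2^{J+p}$ and $\bar\mu_{n-p}\le C\theta_n$. Since $\gamma_j\le\|v\nabla\UU\|_2$, \eqref{tails} gives $\beta\le C\bar E_{n-p}^2\le C\theta_n^2$. By \eqref{aux}, $\|\cF\|_{L^2(\cQ_j)}\le C2^{-5j/2}$ for $j\le n$, and therefore $\|w\cF\|_{L^2(\R^4)}\le C2^{-5n/2}$. So the last two terms in \eqref{key} are at most $C_J4^{-n}\le C_J\theta_n^2$. We conclude that
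\begin{equation}\label{quad}
\sup_{\cQ_n(z)}\big(|\dd_k|+2^{-k}|\UU_k|\big)\le C_J\theta_n^2\qquad(n<k\le n+J).
\end{equation}

Since $\theta_n\le\eta$, \eqref{quad} and \eqref{Gn} give
\[
\mu_{n+1}\le C_J\eta\,\theta_n,\qquad G_n\le\big(C\kappa+C2^{-J/6}+C_J\eta\big)\theta_n .
\]
Choose $J$ with $2^{-J/6}\le\kappa$, and then $\eta$ with $C_J\eta\le\kappa/2$. Then $\mu_{n+1}\le\kappa\theta_{n+1}$ and $G_n\le C\kappa\theta_n$. By \eqref{An}, \eqref{theta} and \eqref{aux}, we obtain $A_{n+1}^2\le C\kappa\theta_n^2$. This is at most $\theta_{n+1}^2$ if $\kappa$ was chosen small enough. The induction is complete.

Thus \eqref{quad} holds for all $z\in\mathcal N$ and $n\ge n_1$. Taking $k=n+1$, we find $|\UU_k|+2^k|\dd_k|\le C'2^{-k/2}$ in $\mathcal N$ for all $k>n_1$, with $C'$ independent of $k$. Summing over $k$ proves the lemma.
\end{proof}

Higher regularity follows from the same energy inequality.

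\begin{lemma}\label{lem:higher}
Suppose that a weak solution has $\uu,\dd,\nabla\dd\in L^\infty_{\rm loc}(\Omega')$ for an open set $\Omega'\subset\Omega$. Then all spatial derivatives of $\uu$ and $\dd$ are locally H\"older continuous in $\Omega'$.
\end{lemma}

\begin{proof}
Assume that $\nabla\UU\in L^2_tH^s_x$ locally in $\Omega'$ for some $s\ge0$. This is true for $s=0$. Localize as in Section \ref{sec:energy}, with any compact $K\subset\Omega'$ and with $\zeta\in C_0^\infty(\Omega')$, and take $N\ge10s+30$. The cut-off fields satisfy
\[
\UU,\dd\in L^\infty(\R^4),\qquad\UU\in L^2_tH^{s+1}_x,\qquad\dd\in L^2_tH^{s+2}_x .
\]
Since $\cF$ is a polynomial in $\dd$ without constant term, the product estimate in $L^\infty\cap H^{s+2}$ gives $\cF\in L^2_tH^{s+2}_x$.

Let $k$ be large, $n=\lfloor k/10\rfloor$ and $z_0\in K$. We have $\cH_j\le C$ and $\|\gamma_j\|_{L^2(\R)}\le C2^{-js}$, so Lemma \ref{lem:rem} yields
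\[
\|w\cR\|_{L^2(\R^4)}\le C2^{-k(s+1)} .
\]
The choice of $N$ gives $2^{4k}R^{2N}\le C2^{-2k(s+1)}$. Since $|\av|\le C$, the first two terms on the right of \eqref{ode} are at most $C2^{k+n}y^2$, and they are absorbed by the damping. Young's inequality and integration in time now give
\[
\sup_ty^2+4^k\int_\R y^2\,dt\le C2^{-2k(s+1)} .
\]

By \eqref{young}, $\|w\nabla^l\UU_k\|_2\le C_l2^{kl}y$. The set $K$ is covered by at most $CR^{-5}\le C2^{k/2}$ cylinders $Q_R(z_0)$ with $z_0\in K$. Hence, for every smooth $\chi$ supported in $K$,
\[
\|\chi\UU_k\|_{L^\infty_tH^l_x}+2^k\|\chi\UU_k\|_{L^2_tH^l_x}\le C_{l,\chi}\,2^{k(l-s-3/4)} .
\]
This holds for integers $l\ge0$, and then for real $l\ge0$ by interpolation. Taking $l=s+\frac12$ and $l=s+\frac32$ and summing over $k$, we get $\UU\in L^\infty_tH^{s+1/2}_x\cap L^2_tH^{s+3/2}_x$ locally in $\Omega'$.

By induction, $\UU\in L^\infty_tH^s_x$ locally for every $s$. Elliptic regularity for $\Delta P=-\dv\dv\sigma$ gives $P\in L^{3/2}_tH^s_x$ locally. Then \eqref{EL} gives $\pa_t\uu,\pa_t\dd\in L^{3/2}_tH^s_x$ locally for every $s$. The lemma follows from the Sobolev embedding.
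\end{proof}

\section{Partial regularity}

Lemmas \ref{lem:small}, \ref{lem:bounded} and \ref{lem:higher} combine into one criterion.

\begin{corollary}\label{cor:crit}
Let the solution be suitable, and let $z$ be an interior point of $K$ such that
\[
\sum_{j\ge0}\mu_j(z)<\infty\qquad\text{and}\qquad\lim_{n\to\infty}E_n(z)=0 .
\]
Then $\uu$, $\dd$ and all their spatial derivatives are H\"older continuous near $z$.
\end{corollary}

For any weak solution, the second condition fails only on a $\cP^1$-null set, by the covering argument of \cite{CKN}. Indeed, for $\varepsilon>0$ let $W_\varepsilon=\{z\in K:\limsup_nE_n(z)^2>\varepsilon\}$. Vitali's covering lemma gives
\[
\cP^1(W_\varepsilon)\le C\varepsilon^{-1}\int_{\mathcal O}|\nabla\UU|^2\,dxdt
\]
for every open set $\mathcal O\supset W_\varepsilon$. So $\cP^1(W_\varepsilon)$ is finite, and $W_\varepsilon$ has Lebesgue measure zero. Letting $|\mathcal O|\to0$, we get $\cP^1(W_\varepsilon)=0$. With $W=\bigcup_{\varepsilon>0}W_\varepsilon$, Lemma \ref{lem:null} therefore yields
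\begin{equation}\label{ZW}
\cP^1(Z\cup W)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the set of points of $\Omega$ that have no neighborhood in which $|\uu|+|\dd|+|\nabla\dd|$ is essentially bounded. This set is relatively closed, and Lemma \ref{lem:higher} gives the asserted regularity in $\Omega\setminus\Sigma$. For each compact $K\subset\Omega$, Corollary \ref{cor:crit} shows that $\Sigma\cap\operatorname{int}K\subset Z\cup W$. The interiors of countably many such $K$ cover $\Omega$, so \eqref{ZW} gives $\cP^1(\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leb}]
By \eqref{ZW}, it suffices to consider $z\in K\setminus(Z\cup W)$. The series $\dd^*=\sum_{j\ge0}\dd_j(z)$ converges absolutely. For $n>J\ge0$,
\[
\sup_{\cQ_n(z)}|\dd_{\le n}-\dd^*|\le\sup_{\cQ_n(z)}|\dd_{\le J}-\dd_{\le J}(z)|+2\sum_{j>J}\mu_j(z).
\]
Since $\dd_{\le J}$ is continuous, letting $n\to\infty$ and then $J\to\infty$ shows that the left side tends to zero. By \eqref{bern} and \eqref{tails}, which do not use suitability,
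\[
2^{5n/2}\|\dd-\dd_{\le n}\|_{L^2(\cQ_n(z))}\le C2^{5n/2}\sum_{j>n}4^{-j}2^{-n/2}\bar E_n(z)\le C\bar E_n(z)\to0 .
\]
This proves the assertion for $r=2^{-n}$, and hence for all $r\to0$.
\end{proof}

\end{document}
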